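# A 5/4-Approximation for Bamboo Garden Trimming Without Computer Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bamboo garden trimming, plants grow at given rates, one plant is cut each day, and the largest height ever reached is to be minimized. We give a polynomial-time algorithm with approximation ratio $5/4$, improving the ratio $9/7$ of Mishra (2026). The proof adapts the plan of Kawamura and Kobayashi (2026) for pinwheel covering: certain short periods are eliminated by induction, and the remaining instances are reduced to bounded size by folding. Unlike the two preceding ratios, ours does not rely on a computer search. We also give a quasi-polynomial-time approximation scheme for growth rates within a polynomial factor of each other.

## 1 Introduction

A gardener looks after $k$ bamboo plants. Plant $i\in[k]=\{1,\dots,k\}$ gains height $h_i$ each day, and once a day the gardener may cut one plant to the ground. The garden is to be kept as low as possible forever. This problem is called *bamboo garden trimming* [2].

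Formally, the input consists of positive integers $h_1\ge\dots\ge h_k$, written in binary. A *schedule* is a map $S\colon\mathbb Z\to[k]\cup\{\circ\}$, where $\circ$ marks a *holiday*, that takes each value $i\in[k]$ infinitely often in both directions. A *gap* of $i$ is the interval between two consecutive days assigned to $i$. The *height* of $S$ is the supremum of $h_i$ times the length of a gap of $i$, over all plants and gaps. We write $\mathrm{OPT}$ for the least possible height. By computing a schedule in polynomial time, we mean computing a description from which $S(t)$ can be evaluated in time polynomial in the lengths of the input and of $t$.

The decision version is *pinwheel scheduling* [6]. An *instance* is a non-decreasing list $A=(a_i)_{i\in[k]}$ of positive integers, the *periods* of $k$ *tasks*. A schedule *for* $A$ is one in which all gaps of task $i$ have length at most $a_i$. If one exists, $A$ is *schedulable*, and its *density*
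$$\mathrm D(A)=\sum_{i\in[k]}\frac1{a_i}$$
is then at most $1$. Thus $\mathrm{OPT}\le H$ exactly when $(\lfloor H/h_i\rfloor)_{i\in[k]}$ is schedulable.

For example, the rates $(3,2,1)$ have $\mathrm{OPT}=8$. Repeating $1\,2\,1\,3$ gives a schedule for $(2,4,8)$, whereas $(2,3,7)$ is unschedulable because its first two tasks leave no day free.

The best polynomial-time approximation ratio known so far is $9/7$, due to Mishra [10], who suggested that going further might take a large amount of precomputation. We improve the ratio with a proof that can be checked by hand.

**Theorem 1.** *A schedule of height at most $\frac54\,\mathrm{OPT}$ can be computed in polynomial time.*

The running time contains a very large constant. We do not determine the best possible ratio, and we do not decide whether a polynomial-time approximation scheme exists. We can come close to one when the rates are not too far apart.

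**Theorem 2.** *Let $k\ge2$, $R=h_1/h_k$ and $0<\varepsilon\le1$. A schedule of height at most $(1+\varepsilon)\,\mathrm{OPT}$ can be computed in time $2^{O(\varepsilon^{-2}\log k\,\log(kR))}$ times a polynomial in the input length.*

Section 2 contains the combinatorial part of the proof of Theorem 1. Section 3 supplies the algorithmic lemma used there and proves Theorem 2.

### Related Work: Earlier Approximation Algorithms

The problem was introduced with a $2$-approximation [2]. Later ratios include $12/7$ [1], $10/7$ [5] and $4/3$ [7], and most recently:

**Theorem 3** (Mishra [10]). *A schedule of height at most $\frac97\,\mathrm{OPT}$ can be computed in polynomial time.*

The last two algorithms *fold* long periods into shorter ones, an operation going back to [4], and then use schedules found by computer for the resulting bounded instances. Some instances are first reduced to smaller ones: those with period $2$ in [7], and also those starting with $(3,3)$ or $(3,6,6,6)$ in [10].

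Kleinberg and Mishra [9] gave an approximation scheme for a related problem, in which each period $a$ is relaxed to the *real* period $(1+\varepsilon)a$. This permits gaps of length $\lceil(1+\varepsilon)a\rceil$, so a task of period $2$ may wait three days however small $\varepsilon$ is. For our problem it yields height $(1+\varepsilon)\mathrm{OPT}+h_1$, which does not improve Theorem 3 in the worst case. We borrow from their work the insertion of holidays and the division of tasks into three ranges of periods.

Our overall plan comes from the optimal density bound for pinwheel covering by Kawamura and Kobayashi [8]. There, folding works only when period $2$ is absent, because otherwise there may be no room for the density that folding loses. Period $2$ is then removed by an induction that rescales time. We find the corresponding list of obstructions for the ratio $5/4$. In their absence, we create the room needed for folding by modifying an unknown optimal schedule. This step, Lemma 5, is the main new ingredient.

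## 2 Proof

Write $\hat a=\lfloor 5a/4\rfloor$ and $\hat A=(\hat a_i)_{i\in[k]}$. An algorithm *handles* $A$ if it either outputs a schedule for $\hat A$ or correctly reports that $A$ is unschedulable. We call the following lists *cores*:
$$(2),\quad(3,3),\quad(3,4),\quad(3,6,6,6),\quad(3,x,y,7)\ \text{ with }6\le x\le y\le7 .$$
An instance is *coreless* if it contains no core as a sub-multiset. We begin with this special case.

**Lemma 4.** *Some polynomial-time algorithm handles every coreless instance.*

The proof of Theorem 1 is arranged as follows:
$$\text{Lemmas 5 and 6}\ \xrightarrow{\ \text{Section 2.1}\ }\ \text{Lemma 4}\ \xrightarrow{\ \text{Section 2.2}\ }\ \text{Theorem 1}.$$

We use the standard *state graph* of an instance [6]. A vertex records, for each task $i$, the number of days since it was last performed, which must lie in $\{0,\dots,a_i-1\}$. An edge represents one further day, spent on a task or as a holiday. Schedules correspond to two-way infinite walks. In particular, every schedulable instance has a periodic schedule.

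### 2.1 Instances Without a Core (Proof of Lemma 4)

Fix the constants $\Lambda=15^{15}$, $L=40\Lambda$ and $G=16L$. Let $B\sqcup(G)$ denote the instance $B$ with one additional task of period $G$.

**Lemma 5.** *If $A$ is schedulable and coreless, and has a period greater than $15$, then $\hat A\sqcup(G)$ is schedulable.*

**Lemma 6.** *There is a polynomial-time algorithm that, given an instance $B$, either outputs a schedule for $B$ or correctly reports that $B\sqcup(G)$ is unschedulable.*

These two lemmas imply Lemma 4. Reject $A$ if $\mathrm D(A)>1$. Otherwise, if all periods are at most $15$, there are at most $15$ tasks, and we search the state graph for a cycle. In the remaining case we apply Lemma 6 to $\hat A$. By Lemma 5, a negative answer shows that $A$ is unschedulable.

Lemma 6 is proved in Section 3.

*Proof of Lemma 5.* Fix a periodic schedule $S$ for $A$, and give all its holidays to task $k$. We turn $S$ into a schedule for $\hat A$ that has a holiday in every $G$ consecutive days. Note that $A$ contains neither period $1$ nor period $2$.

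**Case 1: no period equals $3$.** Insert a holiday after every eighth day. A gap of a task of period $a$ grows by at most $\lceil a/8\rceil$, which is at most $\lfloor a/4\rfloor$ because $a\ge4$.

**Case 2: no period lies in $(15,L]$.** There are at most $15$ tasks of period at most $15$, so their state graph has at most $\Lambda$ vertices. The schedule $S$ traces a closed walk in this graph. The walk contains a holiday edge, namely a day given to task $k$. Hence through each of its vertices there is a closed walk of length at most $2\Lambda$ containing a holiday.

Insert such a walk after every $10\Lambda$ days of $S$. The tasks of period at most $15$ still meet their deadlines, and the new holidays are at most $14\Lambda$ days apart. Any other task has period $a>L$, and its gaps now have length at most
$$a+2\Lambda\Bigl\lceil\frac a{10\Lambda}\Bigr\rceil\le\frac{6a}5+2\Lambda\le\frac{5a}4 .$$

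**Case 3: there are a task $\star$ of period $3$ and a task $z$ with period in $(15,L]$.** Since $A$ is coreless, all tasks other than $\star$ have period at least $5$, and at most two have period $6$ or $7$. If two tasks have period $7$, we may assume that they alternate. Indeed, any seven consecutive days include two of their days, so reassigning these days alternately keeps the schedule valid.

Call the days not assigned to $\star$ *slots*, and number them consecutively. The *span* of a gap is the difference between the numbers of its two end slots. No three consecutive days are all slots, so slots whose numbers differ by $n$ are at least $\lfloor3n/2\rfloor$ days apart. Thus a gap of span $n$ of a task of period $a$ satisfies
$$\lfloor 3n/2\rfloor\le a. \tag{1}$$
For $a=5,6,7$ this gives $n\le3,4,5$, respectively.

We discard the days of $\star$ and work with the sequence of slots. After modifying it in a few places, we group it into consecutive pairs and occasional singletons, and put a day of $\star$ between any two neighbouring groups. All gaps of $\star$ then have length at most $3$.

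A gap of span $n$ that meets only pairs has length at most $\lceil3n/2\rceil$. If it also meets one singleton, its length is at most $\lfloor3n/2\rfloor+1$. By (1), both bounds are at most $a+1\le\hat a$.

Divide the slots into blocks of $5L$. Within the middle $3L$ slots of each block we perform one of two operations. Each creates a holiday and prescribes the pairing around it. We extend these pairings to the ends of the blocks, placing a singleton at a block boundary whenever the two pairings disagree. For now, consider gaps that meet one operation and no other operation or singleton.

*The first operation.* A *cut* is a position between two consecutive slots. Call it *good* if

- every gap of a period-$7$ task across it has span at most $4$, and
- all gaps of period-$6$ tasks across it that have span $4$ start in slots of the same parity.

If the middle part of the block has a good cut, insert a holiday slot there. Choose the pairing so that the starting slots in the second condition come first in their pairs.

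A gap of span $n$ across the cut gets length at most $\lceil3(n+1)/2\rceil=\lfloor3n/2\rfloor+2$. By (1), this is at most $a+2\le\hat a$ when $a\ge8$. It is at most $6$ when $n\le3$, and at most $8$ when $n\le4$. This covers periods $5$ and $7$, and period $6$ with $n\le3$. Finally, a period-$6$ gap of span $4$ now extends five slots from the first member of a pair, so its length is $7$, as allowed.

*Finding a good cut.* Two consecutive gaps of a period-$7$ task have total length at most $14$. Their spans therefore sum to at most $9$, and one of them is at most $4$. If there is exactly one period-$7$ task, there is at most one period-$6$ task, and every cut inside such a gap is good.

If there are two period-$7$ tasks, there is no period-$6$ task. Let $v_1<\dots<v_7$ be consecutive slots among those they occupy in the middle part. Since the tasks alternate, their gaps have spans $g_j=v_{j+2}-v_j$, and $g_j+g_{j+2}\le9$. Choose $j\in\{2,4\}$ with $g_j\le4$, and then $j'\in\{j-1,j+1\}$ with $g_{j'}\le4$. These two gaps belong to different tasks and overlap. Any cut in the overlap is good.

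If there is no period-$7$ task and at most one period-$6$ task, every cut is good. So the middle part can lack a good cut only if there are two period-$6$ tasks whose gaps there all have span $4$ and start in slots of opposite parities. Naming these tasks $p$ and $q$ suitably, the slots of the middle part then read
$$\cdots\ q\ p\ \bullet\ \bullet\ q\ p\ \bullet\ \bullet\ q\ p\ \bullet\ \bullet\ \cdots,$$
where the dots are occupied by other tasks.

*The second operation.* In this situation, choose an occurrence of $z$ among the central $L$ slots of the block. The nearest dots on its two sides are four slots apart, so no task has period $5$. Hence all tasks on dots have period at least $8$.

The chosen occurrence is either just after $p$ or just before $q$. The two cases are mirror images in time, so assume the first. Pair each $p$ with the dot that follows it. Around $z$, the days would then read as in the first line below, where $w$ is some task. We replace this by the second line:
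$$\begin{aligned}
&\cdots\ \star\ p\ \bullet\ \star\ \bullet\ q\ \ \big|\ \ \star\ p\ z\ \star\ w\ q\ \ \big|\ \ \star\ p\ \bullet\ \star\ \bullet\ q\ \cdots\\
&\cdots\ \star\ p\ \bullet\ \star\ \bullet\ q\ \ \big|\ \ \star\ z\ p\ \star\ w\ \star\ q\ \circ\ \ \big|\ \ \star\ p\ \bullet\ \star\ \bullet\ q\ \cdots
\end{aligned}$$
The gaps of $\star$ still have length at most $3$. The four affected gaps of $p$ and $q$ have length $7$. Gaps of $z$ grow by at most $3$, and all other gaps by at most $2$.

Before the replacement, a gap of a task of period $a$ had length at most $\lceil3n/2\rceil\le a+1$. This suffices for $z$, since $a+4\le\hat a$ for $a\ge16$, and for all other tasks with $a\ge12$, since then $a+3\le\hat a$.

For $8\le a\le11$ we have $\hat a=a+2$, so we must check that the length before the replacement was at most $a$. For $a=8,9,11$, inequality (1) gives $\lceil3n/2\rceil\le a$. For $a=10$, the length was at most $11$. It was also even, because all dots in the first line fall on days of the same parity. So it was at most $10$.

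*Long gaps.* It remains to consider a gap that meets $e\ge2$ operations or singletons. These are at least $L/2$ slots apart, so $a\ge n\ge eL/4$. Divide the gap into $e$ pieces containing one of them each. By the estimates above, a piece of span $n'$ gets length at most $3n'/2+4$. The whole gap thus has length at most
$$\frac{3n}2+4e\le a+5e\le a+\frac{20a}L\le\frac{5a}4 .$$

We have obtained a schedule for $\hat A$. Each block becomes at most $8L$ days and contains a holiday, so every $G=16L$ consecutive days contain one. ∎

### 2.2 Eliminating Cores (Proof of Theorem 1 Assuming Lemma 4)

If an instance contains a core, we schedule the core periodically and treat its holidays as the days of a smaller instance. For each core $C$, the table below gives a word whose repetition is a schedule for $\hat C$. It also gives the distances between consecutive holidays of this schedule, and two functions $\ell$ and $u$.

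| Core $C$ | Word | Distances | $u(n)$ | $\ell(n)$ |
|---|---|---|---|---|
| $(2)$ | 1 ∘ | 2 | $2n$ | $2n$ |
| $(3,3)$ | 1 2 ∘ | 3 | $3n$ | $3n$ |
| $(3,6,6,6)$ | 1 2 3 1 4 ∘ | 6 | $6n$ | $6n$ |
| $(3,4)$ | 1 2 ∘ 1 ∘ 2 1 ∘ ∘ | 2, 3, 1, 3 | $\lfloor(9n+5)/4\rfloor$ | $\lfloor8n/3\rfloor$ |
| $(3,x,y,7)$ | 1 2 ∘ 1 3 4 1 ∘ 2 1 ∘ 3 1 4 | 5, 3, 6 | $\lfloor(14n+5)/3\rfloor$ | $5n$ |

The last two words are schedules for $(3,5)$ and $(3,7,7,8)$, respectively. In each row, any $n$ cyclically consecutive distances sum to at most $u(n)$. It is enough to check this for $n$ up to the number of distances listed. In the other direction, Lemma 8 below shows that in *every* schedule for $C$, any $n$ consecutive distances between holidays sum to at least $\ell(n)$.

**Lemma 7.** *Let $A$ contain a core $C$. If $C=(3,4)$, assume that all periods of $A$ are at least $3$. If some period outside $C$ is less than $\ell(1)$, then $A$ is unschedulable. Otherwise, let $A'$ be obtained by deleting $C$ and replacing each remaining period $a$ by the largest $n$ with $\ell(n)\le a$. Then:*

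1. *if $A$ is schedulable, so is $A'$;*
2. *a schedule for $\widehat{A'}$, run on the holidays of the tabulated schedule, gives a schedule for $\hat A$.*

*Proof.* Take a schedule for $A$, delete the days assigned to $C$, and renumber the others. A gap that now has length $n$ originally had length at least $\ell(n)$, by Lemma 8. This proves the assertion about $\ell(1)$ and claim 1.

For claim 2 we need $u(\hat n)\le\hat a$ whenever $a\ge\ell(n)$. In the first three rows this is the inequality $c\lfloor5n/4\rfloor\le\lfloor5cn/4\rfloor$ for $c=2,3,6$.

For $C=(3,4)$ and $n=1,2,3$, we have $u(\hat n)=3,5,8$ and $\hat a\ge3,6,10$, respectively. The case $n=1$ uses $a\ge3$. For $n\ge4$,
$$u(\hat n)\le\frac{45n}{16}+\frac54\le\frac54\cdot\frac{8n-2}3\le\frac{5a}4 .$$

For $C=(3,x,y,7)$ and $n=1,2,3$, we have $u(\hat n)=6,11,15$ and $\hat a\ge6,12,18$. For $n\ge4$,
$$u(\hat n)\le\frac{35n}6+\frac53\le\frac{25n}4\le\frac{5a}4 .$$
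Since $u(\hat n)$ is an integer, it is at most $\hat a$ in both cases. ∎

*Proof of Theorem 1.* We first handle an arbitrary instance $A$, by recursion on the number of tasks. The empty instance gets the schedule consisting of holidays. Reject $A$ if $\mathrm D(A)>1$. If $A$ is coreless, apply Lemma 4.

Otherwise choose a core, taking $(2)$ if it is present. There is no period $1$, so Lemma 7 applies. It either rejects $A$ or gives an instance $A'$ with fewer tasks and no larger periods. By its two claims, handling $A'$ lets us handle $A$.

There are at most $k$ levels of recursion. To evaluate the resulting schedule on a given day, each level either returns a task of its core or passes the number of the holiday to the next level. All of this takes polynomial time.

Now perform a binary search over integers $H$, applying this algorithm to $(\lfloor H/h_i\rfloor)_{i\in[k]}$. We maintain a value $H_0<\mathrm{OPT}$, initially $h_1-1$, and a value $H_1$ at which the algorithm outputs a schedule. Initially $H_1=kh_1$, a height attained by round-robin. When $H_1=H_0+1$, we have $H_1\le\mathrm{OPT}$. The schedule found for $H_1$ has height at most
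$$\max_{i\in[k]}\ h_i\cdot\frac54\Bigl\lfloor\frac{H_1}{h_i}\Bigr\rfloor\le\frac54\,\mathrm{OPT}. \qquad∎$$

**Lemma 8.** *In every schedule for a core, any $n$ consecutive distances between holidays sum to at least $\ell(n)$.*

*Proof.* For $(2)$, $(3,3)$ and $(3,6,6,6)$, any $2$, $3$ and $6$ consecutive days, respectively, contain at most one holiday.

For $(3,x,y,7)$, suppose that days $0$ and $d$ are holidays, where $1\le d\le4$. The period-$3$ task is performed on some day $t\in\{-2,-1\}$. The six days $t+1,\dots,t+6$ must contain both holidays and two occurrences of that task. They must also contain each of the other three tasks, since these occur in $[t,t+6]$ but not on day $t$. This requires seven days, a contradiction. So all distances are at least $5$.

For $(3,4)$, we show that one, two and three consecutive distances sum to at least $2$, $5$ and $8$. The bound $\lfloor8n/3\rfloor$ follows by grouping the distances in threes.

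- Holidays on days $0,1$ force task $1$ on days $-1,2$. Then task $2$ is missing from $[-1,2]$.
- Two distances with sum less than $5$ must therefore be $2,2$. Holidays on days $0,2,4$ force task $1$ on days $1,3$. Then task $2$ is missing from $[0,3]$.
- Three distances with sum less than $8$ must therefore be $2,3,2$. Holidays on days $0,2,5,7$ force task $1$ on days $1,6$, and hence task $2$ on days $3,4$. Then task $1$ is missing from $[2,5]$. ∎

## 3 Algorithmic Techniques (Proving Lemma 6 and Theorem 2)

The additional task of period $G$ provides a fixed amount of unused capacity. We spend it on reducing the instance to a bounded number of tasks.

**Folding.** Two tasks of period $2c$ can take turns on the days of one task of period $c$. Repeating this loses little density, as in [7, 8].

**Lemma 9.** *Tasks with periods in $\{c,2c,4c,\dots\}$ and total density $\delta$ can be performed on the days of $\lceil c\delta\rceil$ tasks of period $c$. The assignment can be computed in polynomial time.*

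*Proof.* Go through the periods $2^ic$ with $i\ge1$ in decreasing order. At each step, add a dummy task if the number of tasks of this period is odd. Then replace each pair by one task of period $2^{i-1}c$. The dummies have total density less than $\sum_{i\ge1}1/(2^ic)=1/c$. So fewer than $c\delta+1$ tasks of period $c$ remain. ∎

**Using the Additional Task.** The three ranges of periods below follow [9]. The rounding of the longest periods is of the kind used in [3].

*Proof of Lemma 6.* Reject if $\mathrm D(B)>1$. Define constants by
$$\theta_0=2G,\qquad \theta_{j+1}=64\,G^4\,\theta_j^{\theta_j}.$$
For some $j<4G$, the tasks with periods in $(\theta_j,\theta_{j+1}]$ have total density at most $1/(4G)$. Call these tasks *medium*. Those with smaller periods form the *head*, and those with larger periods form the *tail*.

The head has at most $\theta_j$ tasks. Together with a *spare* task of period $G$, it has a state graph with at most $G\theta_j^{\theta_j}$ vertices, a bounded number. Find a simple cycle whose fraction $\lambda$ of holidays is largest, and let $P$ be its length. Reject if there is no cycle, or if $\lambda$ is less than the density of the tail.

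This rejection is correct. A periodic schedule for $B\sqcup(G)$ traces a closed walk in the graph, in which all days of tail tasks count as holidays. The walk decomposes into simple cycles, and one of them has at least the same fraction of holidays.

Otherwise, repeat the chosen cycle forever. Put $K=4G$ and $g=16G^2P$, so that $Kg\le\theta_{j+1}$. Give the days of the spare task alternately to the medium tasks and to the tail. Give the holidays to the tail as well. Since $g/P$ is even, this arrangement repeats every $g$ days.

The medium tasks receive a day at least once every $2G$ days. Round each of their periods down to the form $2G\cdot2^i$ with $i\ge0$. Their density is then at most $1/(2G)$, so Lemma 9 schedules them on these days.

The tail receives at least $\lambda g+g/(2G)$ residue classes modulo $g$. Round each tail period down to the form $gq\,2^i$, with integers $i\ge0$ and $K\le q<2K$. This can be done while multiplying the density by at most $1+1/K$. Let $\delta_q$ be the rounded density of the tasks with a given $q$.

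By Lemma 9, these tasks fold into $\lceil gq\delta_q\rceil$ tasks of period $gq$. One residue class modulo $g$ serves $q$ such tasks in turn, so $\lceil g\delta_q\rceil$ classes suffice for them. The total number of classes needed is
$$\sum_{q=K}^{2K-1}\lceil g\delta_q\rceil\le g\Bigl(1+\frac1K\Bigr)\lambda+K\le\lambda g+\frac g{4G}+4G\le\lambda g+\frac g{2G},$$
where the last step uses $g\ge16G^2$. Hence the tail can be scheduled too.

The output consists of a periodic pattern of bounded length and the pairings from Lemma 9. It can be computed and evaluated in polynomial time. ∎

**Rates of Bounded Ratio.** When there are few scales of periods, the state graph can instead be compressed at every scale.

*Proof of Theorem 2.* We use the binary search from the proof of Theorem 1, in which all periods are at most $kR$. It suffices either to refute a given instance $A$, or to find a schedule in which each task of period $a$ has gaps of length at most $(1+\varepsilon)a$.

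Let $m=\lceil2/\varepsilon\rceil$. Give a period $a\le2m$ the *type* $(a,0)$. Give a larger period $a$ the type $(q,j)$, where $m2^j<a\le2m\cdot2^j$ and $q=\lceil a/2^j\rceil$. There are $O(m\log(kR))$ types. Let $k_{q,j}$ be the number of tasks of type $(q,j)$.

For each $j$, divide time into the intervals $[s2^j,(s+1)2^j)$ with $s\in\mathbb Z$. We seek an assignment of types to days such that, for each type $(q,j)$, any $q$ consecutive intervals of this division contain at least $k_{q,j}$ days of that type. A schedule for $A$ gives such an assignment, since $q2^j\ge a$.

Conversely, given such an assignment, let the tasks of each type use its days in round-robin order. A task of type $(q,j)$ then has gaps of length at most $(q+1)2^j-1$. This equals $a$ when $j=0$. Otherwise it is less than $a+2\cdot2^j\le(1+\varepsilon)a$.

The condition can be checked day by day with a finite state. The state records the day modulo the largest $2^j$ in use. For each type, it also records the counts, capped at $k$, in the $q\le2m$ most recent intervals. There are $2^{O(m^2\log k\,\log(kR))}$ states, and an assignment exists exactly when the resulting graph has a cycle. We find a cycle, or refute $A$, within the stated time. The cycle and the round-robin orders describe the schedule. ∎
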